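\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\gw}{\mathrm{g}_{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

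\title{The Lov\'asz--Saks--Schrijver theorem fails\\ for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz, Saks and Schrijver proved that a graph on $n$ vertices is $k$-connected exactly when it has an orthogonal representation in locally general position in dimension $n-k$. For quantum graphs, Ch\'avez-Dom\'inguez and Swift showed that such a representation still implies $k$-connectivity, and the converse was left open. We prove that the converse is false for every $n\ge3$ and every $1\le k\le n-2$. It fails by the largest possible margin: some $(n-2)$-connected quantum graph on $\C^n$ needs dimension $n$, where the classical theorem would give $2$. If general position is dropped and the representation is only required to be non-zero, the worst case is exactly $n-1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

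A basic question about quantum graphs is whether their connectivity has a geometric description, as it does for ordinary graphs. An orthogonal representation of a graph assigns vectors to the vertices so that non-adjacent vertices receive orthogonal vectors. It is in locally general position if the non-neighbours of each vertex receive linearly independent vectors. By the theorem of Lov\'asz, Saks and Schrijver \cite{LSS89,LSS00}, such a representation exists in dimension $n-k$ if and only if the graph is $k$-connected, where $n$ is the number of vertices.

A quantum graph is a self-adjoint space of $n\times n$ matrices containing the identity. Such spaces are the confusability graphs of quantum channels \cite{DSW13}. Ch\'avez-Dom\'inguez and Swift \cite{CS21} defined connectivity, orthogonal representations and locally general position for them; we recall the definitions in Section \ref{sec:pre}. They extended one implication of the classical theorem. The other implication, which is the substantial one for ordinary graphs, is the subject of this paper. We call it the quantum LSS problem.

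\medskip
\noindent\textbf{Quantum LSS problem (I)} Does every $k$-connected quantum graph on $\C^n$ have an orthogonal representation in locally general position in dimension $n-k$? If not, which dimension is enough?
\medskip

A negative answer might be blamed on the way general position has been defined. It is therefore natural to ask the same question with no such condition at all.

\medskip
\noindent\textbf{Quantum LSS problem (II)} Does every $k$-connected quantum graph on $\C^n$ have a non-zero orthogonal representation in dimension $n-k$? If not, which dimension is enough?
\medskip

For a quantum graph $\Sc$, we write $\g(\Sc)$ for the least dimension of a representation as in problem (I), and call it the \emph{representation dimension} of $\Sc$. The least dimension in problem (II) is the \emph{weak representation dimension} $\gw(\Sc)$. Thus $\gw(\Sc)\le\g(\Sc)$. The earlier results closest to these problems are the following.

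\begin{itemize}
\item[(R1)] \cite{LSS89,LSS00} A $k$-connected graph on $n$ vertices has an orthogonal representation in general position in $\R^{n-k}$. Another proof is given in \cite{GT23}.
\item[(R2)] \cite[Proposition 5.8]{CS21} A representation of an ordinary graph in locally general position yields one of the associated quantum graph, in the same dimension.
\item[(R3)] \cite[Proposition 5.9]{CS21} Every quantum graph $\Sc$ on $\C^n$ is $(n-\g(\Sc))$-connected.
\item[(R4)] \cite{H26} A graph on $n$ vertices with minimum degree $\delta$ has a faithful orthogonal representation in $\R^{n-\delta}$. So for ordinary graphs, large degrees already suffice when general position is not required.
\end{itemize}

By (R3), the best one could hope for is that $n-\g(\Sc)$ always equals the connectivity of $\Sc$. We show that, except at its maximum value, connectivity gives no improvement on the trivial upper bounds.

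\begin{Theorem}\label{thm:main}
Let $n\ge3$ and $1\le k\le n-2$. As $\Sc$ ranges over the $k$-connected quantum graphs on $\C^n$,
\begin{equation}\label{eq:main}
\max_{\Sc}\,\g(\Sc)=n\qquad\text{and}\qquad\max_{\Sc}\,\gw(\Sc)=n-1 .
\end{equation}
\end{Theorem}

The remaining value $k=n-1$ is trivial, since both dimensions then equal $1$ (Proposition \ref{prop:basic}). Hence the two problems are answered for all $n\ge 3$ and $1\le k\le n-1$:
\begin{enumerate}
\item[(a)] in problem (I), dimension $n-k$ is enough if and only if $k=n-1$;
\item[(b)] in problem (II), dimension $n-k$ is enough if and only if $k=1$ or $k=n-1$.
\end{enumerate}

Section \ref{sec:pre} collects the definitions and a lemma on subspaces in general position. Section \ref{sec:dim} describes orthogonal representations through their Kraus operators. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. For $\gw$ we perturb a space in which every non-zero positive semidefinite matrix has nullity at most one. For $\g$ we work among matrices whose symmetric part is scalar. There every null vector of a non-zero positive semidefinite matrix has a non-neighbour, which rules out a single Kraus operator, and a dimension count rules out several. Section \ref{sec:app} treats minimum degree and gives explicit extremal examples for even $n$. The dimension count is carried out in Appendix A.

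\section{Preliminaries}\label{sec:pre}

\subsection{Matrix notation}
We write $M_n$ for the complex $n\times n$ matrices and use the following notation.
\begin{enumerate}
\item[(1)] $A^{\top}$, $\bar A$, $A^*$ and $A^{\dag}$ are the transpose, the entrywise conjugate, the adjoint and the Moore--Penrose inverse of $A$. The parts $\re A$ and $\im A$ are taken entrywise.
\item[(2)] $\Herm(n)$ and $\Skew(n)$ are the real vector spaces of Hermitian matrices and of real skew-symmetric matrices. A complex matrix is skew-symmetric if $A^{\top}=-A$.
\item[(3)] $L_{\C}$ is the complexification of a real vector space $L$. For $L\subseteq\Herm(n)$ it is the complex span of $L$ in $M_n$, and $L_{\C}\cap\Herm(n)=L$.
\item[(4)] A vector $x\in\C^n$ is \emph{isotropic} if $x^{\top}x=0$. A \emph{plane} is a two-dimensional complex subspace of $\C^n$.
\end{enumerate}

\subsection{Quantum graphs and connectivity}
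Let $\Sc\subseteq M_n$ be a subspace closed under taking adjoints. It is a \emph{quantum graph} on $\C^n$ if $I\in\Sc$. Two non-zero vectors $x,y$ are \emph{non-adjacent}, or \emph{non-neighbours}, if
\[
y^*Ax=0\quad\text{for all } A\in\Sc .
\]
This relation is symmetric. The \emph{reflexive closure} of $\Sc$ is
\[
\Rf(\Sc)=\{A\in M_n:\ y^*Ax=0\text{ whenever $x$ and $y$ are non-adjacent}\},
\]
and $\Sc$ is \emph{reflexive} if $\Rf(\Sc)=\Sc$. These notions do not require $I\in\Sc$.

A \emph{separation} of a quantum graph is a pair $(X,Y)$ of non-zero subspaces such that $y^*Ax=0$ for all $x\in X$, $y\in Y$ and $A\in\Sc$. For $k\le n-1$, the quantum graph is \emph{$k$-connected} if every separation satisfies $\dim X+\dim Y\le n-k$. In the terminology of \cite{CS21}, the projection onto $(X+Y)^{\perp}$ is a separator. In particular, $\Sc$ is $(n-2)$-connected if and only if every non-zero vector has at most one non-neighbour up to scalars.

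\begin{Example}\label{ex:classical}
A graph $G$ on $\{1,\dots,n\}$ defines the quantum graph $\Sc_G$ of all matrices that vanish at the non-adjacent pairs $i\ne j$. Two vectors are non-adjacent in $\Sc_G$ exactly when their supports are disjoint and joined by no edge. Hence $\Sc_G$ is $k$-connected if and only if $G$ is. By (R1) and (R2), both problems have a positive answer for these quantum graphs.
\end{Example}

\subsection{Orthogonal representations}
We follow \cite{CS21}. An \emph{orthogonal representation} of a quantum graph $\Sc$ in dimension $d$ is a completely positive map $\phi:M_n\to M_d$ such that
\[
A\Sc B=B\Sc A=A^*\Sc B=A\Sc B^*=\{0\}
\]
implies
\[
\phi(A)\phi(B)=\phi(B)\phi(A)=\phi(A)^*\phi(B)=\phi(A)\phi(B)^*=0 .
\]
It is in \emph{locally general position} if $\rk\phi(P)\ge\rk P$ whenever $P$ and $Q\ne0$ are orthogonal projections with $P\Sc Q=\{0\}$.

\medskip
\noindent\textbf{Convention:} From now on, orthogonal representations are non-zero maps.

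\subsection{Subspaces in general position}
Let $V$ be a finite-dimensional real vector space. For a subspace $L\subseteq V$, let $L^{\circ}\subseteq V_{\C}^*$ be the space of complex linear functionals that vanish on $L$. We shall control non-adjacent pairs by intersecting such an annihilator with a projective variety. This is a familiar method in the study of reflexive and transitive operator spaces; see Azoff \cite{A86}.

\begin{Lemma}\label{lem:generic}
Let $\mathcal X\subseteq\PP(V_{\C}^*)$ be an irreducible projective variety of dimension $m\ge1$ that lies in no hyperplane, and let $\mathcal Y\subsetneq\mathcal X$ be Zariski closed. For all $L$ in a dense open set of $m$-dimensional subspaces of $V$, the set $\mathcal X\cap\PP(L^{\circ})$ is finite, is disjoint from $\mathcal Y$, and spans $\PP(L^{\circ})$.
\end{Lemma}

\begin{proof}
A general hyperplane section of an irreducible non-degenerate complex variety of positive dimension spans the hyperplane. It is also irreducible if the variety has dimension at least two \cite[Proposition 18.10]{Har92}. Applying this $m$ times, we see that a general linear subspace of codimension $m$ meets $\mathcal X$ in a finite set that spans it. Such a subspace misses $\mathcal Y$, because $\dim\mathcal Y<m$.

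So the conclusion holds on a non-empty Zariski open set of $m$-dimensional subspaces of $V_{\C}$. In a standard affine chart of the Grassmannian, a non-zero polynomial cannot vanish on a non-empty open set of real points. The real subspaces in our Zariski open set therefore form a dense open subset of the real Grassmannian.
\end{proof}

We also use the standard dimension theory of semialgebraic sets \cite{BCR98}. If every fibre of a semialgebraic map $f$ on $X$ has dimension at most $r$, then $\dim X\le\dim f(X)+r$. If every non-empty fibre has dimension at least $r$, then $\dim f(X)\le\dim X-r$. Dimensions of semialgebraic sets are always real dimensions.

\section{The representation dimension of a quantum graph}\label{sec:dim}

\subsection{A description by Kraus operators}
Every completely positive map $\phi:M_n\to M_d$ can be written as $\phi(A)=\sum_jK_jAK_j^*$ with $K_j\in\C^{d\times n}$ \cite{C75}. We call $\K=\spn\{K_j\}$ its \emph{Kraus space}. Part (a) below is a version of the usual Kraus criterion for two inputs of a channel to be perfectly distinguishable \cite{DSW13}.

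\begin{Proposition}\label{prop:kraus}
Let $\Sc$ be a quantum graph and let $\phi\neq0$ be a completely positive map with Kraus space $\K$.
\begin{enumerate}
\item[(a)] $\phi$ is an orthogonal representation of $\Sc$ if and only if $K^*K'\in\Rf(\Sc)$ for all $K,K'\in\K$.
\item[(b)] If $\phi$ is in locally general position and $x$ has a non-neighbour, then $Kx\ne0$ for some $K\in\K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $\phi$ be an orthogonal representation and let $x,y$ be non-adjacent. Taking $A=xx^*$ and $B=yy^*$ in the definition, we get
\[
0=\tr\bigl(\phi(xx^*)\phi(yy^*)\bigr)=\sum_{j,l}|y^*K_j^*K_lx|^2 .
\]
Hence every $K_j^*K_l$ lies in $\Rf(\Sc)$.

Conversely, suppose that all these products lie in $\Rf(\Sc)$. If $A\Sc B=\{0\}$, then each non-zero column of $B$ is non-adjacent to each non-zero column of $A^*$. Thus $AK_j^*K_lB=0$ for all $j,l$, and so $\phi(A)\phi(B)=0$. The other three products vanish for the same reason, since $\phi(A)^*=\phi(A^*)$.

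(b) Let $y$ be a non-neighbour of $x$, and let $P$ and $Q$ be the projections onto $\C x$ and $\C y$. Then $P\Sc Q=\{0\}$, so $\phi(xx^*)\ne0$.
\end{proof}

\subsection{Elementary properties}

\begin{Proposition}\label{prop:basic}
Let $\Sc$ be a quantum graph on $\C^n$.
\begin{enumerate}
\item[(a)] $\g(\Sc)\le n$.
\item[(b)] If $\Sc\ne\C I$, then $\gw(\Sc)\le n-1$.
\item[(c)] If $\Sc$ is $(n-1)$-connected, then $\g(\Sc)=\gw(\Sc)=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The identity map is an orthogonal representation, and it preserves ranks.

(b) Choose a non-scalar Hermitian $A\in\Sc$, with least eigenvalue $\lambda$. Then $A-\lambda I=K^*K$ for some non-zero $K\in\C^{(n-1)\times n}$. By Proposition \ref{prop:kraus}, $B\mapsto KBK^*$ is an orthogonal representation.

(c) There are no non-adjacent pairs. So $\Rf(\Sc)=M_n$, and the condition of locally general position is vacuous. The trace is then a suitable representation.
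\end{proof}

Our examples are easier to build if they are only required to contain some positive definite matrix. We call a real subspace $L\subseteq\Herm(n)$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $L$ contains a positive definite matrix;
\item[(A2)] every non-zero vector has at most one non-neighbour in $L_{\C}$, up to scalars;
\item[(A3)] $L_{\C}$ is reflexive.
\end{enumerate}

\begin{Proposition}\label{prop:congr}
Let $L$ be admissible, let $T\in L$ be positive definite, and put $\Sc=T^{-1/2}L_{\C}T^{-1/2}$. Then $\Sc$ is an $(n-2)$-connected quantum graph. Every orthogonal representation of $\Sc$ in dimension $d$ gives a non-zero subspace $\K\subseteq\C^{d\times n}$ such that
\begin{equation}\label{eq:K}
K^*K'\in L_{\C}\quad\text{for all }K,K'\in\K .
\end{equation}
If the representation is in locally general position, then no vector with a non-neighbour in $L_{\C}$ is annihilated by all of $\K$.
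\end{Proposition}

\begin{proof}
The space $\Sc$ is self-adjoint and contains $I$. Vectors $x,y$ are non-adjacent in $L_{\C}$ if and only if $T^{1/2}x$ and $T^{1/2}y$ are non-adjacent in $\Sc$. Thus $\Sc$ is $(n-2)$-connected by (A2) and reflexive by (A3). If $\K_0$ is the Kraus space of the representation, then $\K=\K_0T^{1/2}$ has the stated properties by Proposition \ref{prop:kraus}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $n\ge3$. The quantum graph $\C I$ is not $1$-connected, so the upper bounds in \eqref{eq:main} follow from Proposition \ref{prop:basic}. An $(n-2)$-connected quantum graph is $k$-connected for every $k\le n-2$. It therefore remains to prove the two lower bounds for $k=n-2$, which we do one at a time.

\subsection{The weak lower bound: $\max\gw(\Sc)\ge n-1$}

We start from a standard space of bordered matrices with simple extreme eigenvalues; compare Friedland and Loewy \cite{FL76}.

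\begin{proof}
Consider the Hermitian matrices
\[
cI+e_1v^*+ve_1^*,\qquad c\in\R,\quad v\in\C^n,\quad e_1^*v=0 .
\]
They form a real space of dimension $2n-1$. The eigenvalues of such a matrix are $c\pm\|v\|$ and, $n-2$ further times, $c$. If the matrix is positive semidefinite and non-zero, then $c>0$ and its rank is at least $n-1$. Let $L_0$ be a subspace of dimension $2n-2$ of this space, with $I\in L_0$.

The positive semidefinite matrices of trace one and rank at most $n-2$ form a compact set disjoint from $L_0$. So every $(2n-2)$-dimensional subspace $L\subseteq\Herm(n)$ close enough to $L_0$ satisfies (A1) and has the following property:
\begin{equation}\label{eq:rank}
\text{every non-zero positive semidefinite matrix in $L$ has rank at least } n-1 .
\end{equation}

Identify $M_n=\Herm(n)_{\C}$ with its dual by the pairing $\tr(AZ)$. The matrices of rank one define the Segre variety $\mathcal X\cong\PP^{n-1}\times\PP^{n-1}$, which is irreducible, non-degenerate and of dimension $2n-2$. By Lemma \ref{lem:generic}, we can choose $L$ close to $L_0$ so that $\mathcal X\cap\PP(L^{\circ})$ is finite and spans $\PP(L^{\circ})$.

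Now $x,y$ are non-adjacent in $L_{\C}$ exactly when $xy^*\in L^{\circ}$. If some $x$ had two independent non-neighbours, then $\mathcal X\cap\PP(L^{\circ})$ would contain a line. This proves (A2). A matrix in $\Rf(L_{\C})$ is annihilated by every rank-one element of $L^{\circ}$, and hence by all of $L^{\circ}$. This proves (A3).

Let $\Sc$ be the quantum graph given by Proposition \ref{prop:congr}. An orthogonal representation of $\Sc$ in dimension $d$ gives a non-zero $K\in\C^{d\times n}$ with $K^*K\in L$. By \eqref{eq:rank}, we have $d\ge\rk(K^*K)\ge n-1$.
\end{proof}

\subsection{The lower bound: $\max\g(\Sc)\ge n$}

Put $N=\binom n2$ and $s=2n-3$. We work inside the real space
\[
\h=\{cI+iB:\ c\in\R,\ B\in\Skew(n)\}\subseteq\Herm(n),\qquad\dim\h=N+1 .
\]
Its complexification consists of the matrices $A$ with $A+A^{\top}\in\C I$. If $x$ is isotropic, then $x^{\top}Ax=0$ for all $A\in\h_{\C}$. Therefore, for any subspace $L\subseteq\h$,
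\begin{equation}\label{eq:iso}
\text{every non-zero isotropic vector $x$ has the non-neighbour $\bar x$ in } L_{\C}.
\end{equation}
We need two lemmas. The first provides many admissible subspaces of $\h$.

\begin{Lemma}\label{lem:open}
The Grassmannian of $s$-dimensional subspaces of $\h$ contains a non-empty open set of admissible subspaces.
\end{Lemma}

\begin{proof}
Identify $\Lambda^2\C^n$ with the dual of $\Skew(n)_{\C}$ by letting $z\wedge x$ act as $B\mapsto z^{\top}Bx$. We say that $\A\subseteq\Skew(n)$ \emph{annihilates} the plane $\spn\{x,z\}$ if $z\wedge x\in\A^{\circ}$.

In the Pl\"ucker embedding, the planes form an irreducible non-degenerate variety of dimension $2n-4$. The planes on which the bilinear form $z^{\top}x$ is degenerate form a proper closed subset. By Lemma \ref{lem:generic}, there is a dense open set $\mathcal U$ of $(2n-4)$-dimensional subspaces $\A\subseteq\Skew(n)$ with these properties:
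\begin{enumerate}
\item[(i)] $\A$ annihilates only finitely many planes $\pi_1,\dots,\pi_m$;
\item[(ii)] the Pl\"ucker vectors of these planes span $\A^{\circ}$;
\item[(iii)] the form $z^{\top}x$ is non-degenerate on every $\pi_j$.
\end{enumerate}

Fix $\A_0\in\mathcal U$ and put $L_0=\R I\oplus i\A_0$, a subspace of $\h$ of dimension $s$. Every $s$-dimensional $L\subseteq\h$ close enough to $L_0$ has the form
\[
L=\R T\oplus i\A ,
\]
where $\A\in\mathcal U$ is close to $\A_0$, and $T$ is positive definite, close to $I$, and satisfies $\re T=I$. By shrinking the neighbourhood we may also assume that
\begin{enumerate}
\item[(iv)] the form $z^{\top}Tx$ is non-degenerate on every plane annihilated by $\A$.
\end{enumerate}
Indeed, the set of all planes is compact, so a sequence of counterexamples with $(\A,T)\to(\A_0,I)$ would contradict (iii) for $\A_0$. We show that every such $L$ is admissible. Condition (A1) is clear.

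For $x\ne0$, let $Z(x)$ be the space of all $z$ such that $z^{\top}Ax=0$ for every $A\in L_{\C}$. The non-neighbours of $x$ are the conjugates of the non-zero vectors in $Z(x)$, and
\[
Z(x)=\{z:\ z\wedge x\in\A^{\circ}\ \text{ and }\ z^{\top}Tx=0\}.
\]
The vector $x$ lies in at most one of the planes $\pi_j$. For if $\spn\{x,z\}$ and $\spn\{x,z'\}$ were two of them, then $\A$ would annihilate $\spn\{x,z+tz'\}$ for every $t\in\C$, contrary to (i). If $x$ lies in no $\pi_j$, then $Z(x)\subseteq\C x$. If $x\in\pi_j$, then
\[
Z(x)=\{z\in\pi_j:\ z^{\top}Tx=0\},
\]
and this space is one-dimensional by (iv). This proves (A2).

Finally, let $A\in\Rf(L_{\C})$. By \eqref{eq:iso}, the quadratic form $x^{\top}Ax$ vanishes wherever $x^{\top}x$ does. The latter polynomial is irreducible for $n\ge3$, so $x^{\top}Ax=c\,x^{\top}x$ for some $c\in\C$. Hence $B=A-cT$ is skew-symmetric, and it lies in $\Rf(L_{\C})$.

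For each $j$, use (iii) to choose a non-isotropic $x\in\pi_j$, and let $z$ span $Z(x)$. Since $x^{\top}Tx=x^{\top}x\ne0$, the vectors $x$ and $z$ form a basis of $\pi_j$. They satisfy $z^{\top}Bx=0$. So $B$ is annihilated by the Pl\"ucker vector of every $\pi_j$, and (ii) gives $B\in\A_{\C}$. Thus $A\in L_{\C}$, which proves (A3).
\end{proof}

The second lemma concerns pairs of Kraus operators. Let $\Q$ be the semialgebraic set of positive semidefinite Hermitian matrices
\[
M=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},\qquad M_{ab}\in M_n,
\]
whose four blocks are linearly independent and which satisfy
\begin{equation}\label{eq:Q}
\rk M\le n-1,\qquad M_{ab}+M_{ab}^{\top}=2\delta_{ab}I\quad(a,b\in\{1,2\}).
\end{equation}
Each $M\in\Q$ determines a four-dimensional real subspace
\[
W(M)=\Bigl\{\sum_{a,b}h_{ab}M_{ab}:\ h\in\Herm(2)\Bigr\}\subseteq\h .
\]

\begin{Lemma}\label{lem:avoid}
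The $s$-dimensional subspaces of $\h$ that contain $W(M)$ for some $M\in\Q$ form a set with empty interior.
\end{Lemma}

\begin{proof}
If $n=3$, then $s=3$ and the set is empty. So let $n\ge4$. Proposition A.1 in the appendix gives $\dim\Q\le N-1+(n-2)^2$.

The unitary group $U(2)$ acts on $\Q$ by $M\mapsto(U\otimes I)^*M(U\otimes I)$, and this action does not change $W(M)$. If $U$ fixes $M$, then the independence of the blocks gives $\bar U\otimes U=I$, so $U$ is scalar. Every orbit therefore has dimension three, and
\[
\dim\{W(M):M\in\Q\}\le N-4+(n-2)^2 .
\]

The $s$-dimensional subspaces of $\h$ containing a fixed four-dimensional subspace have codimension $4(N+1-s)=4(N-2n+4)$ in the Grassmannian. Hence the set in the lemma has codimension at least
\[
4(N-2n+4)-\bigl(N-4+(n-2)^2\bigr)=\frac{n^2-11n+32}{2}.
\]
This is positive for every $n$, because $11^2<4\cdot32$.
\end{proof}

We can now construct a quantum graph with $\g(\Sc)=n$.

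\begin{proof}
By Lemmas \ref{lem:open} and \ref{lem:avoid}, there is an admissible $L\subseteq\h$ that contains $W(M)$ for no $M\in\Q$. Let $\Sc$ be the $(n-2)$-connected quantum graph given by Proposition \ref{prop:congr}, and suppose that $d=\g(\Sc)\le n-1$. That proposition and \eqref{eq:iso} give a non-zero subspace $\K\subseteq\C^{d\times n}$ that satisfies \eqref{eq:K} and whose common kernel contains no non-zero isotropic vector.

Give $\K$ the inner product $\langle K,K'\rangle=\frac1n\tr(K^*K')$. Since $K^*K'\in\h_{\C}$, we have
\begin{equation}\label{eq:sym}
K^*K'+(K^*K')^{\top}=2\langle K,K'\rangle I\qquad(K,K'\in\K).
\end{equation}
Choose $K_1\in\K$ of norm one and of the largest possible rank. As $d<n$, there is a non-zero $x\in\ker K_1$. By \eqref{eq:sym},
\[
x^{\top}x=x^{\top}K_1^*K_1x=0 .
\]
So $x$ is isotropic, and some element of $\K$ does not annihilate it. Subtracting a multiple of $K_1$ from this element and normalizing, we obtain $K_2\in\K$ such that $K_1,K_2$ are orthonormal and $K_2x\ne0$.

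Let $M$ have the blocks $M_{ab}=K_a^*K_b$. It is positive semidefinite of rank at most $d$, and it satisfies \eqref{eq:Q} by \eqref{eq:sym}. We claim that its blocks are linearly independent.

Suppose they are not. The space of relations $\sum h_{ab}K_a^*K_b=0$ is closed under $h\mapsto h^*$, so it contains a non-zero Hermitian $h$. Diagonalizing $h$, we find an orthonormal basis $K_1',K_2'$ of $\spn\{K_1,K_2\}$ and real numbers $(h_1,h_2)\ne(0,0)$ with
\[
h_1(K_1')^*K_1'+h_2(K_2')^*K_2'=0 .
\]
Taking traces gives $h_1=-h_2$, so $K_1'$ and $K_2'$ have the same kernel $E$. Thus $E\subseteq\ker K_1\cap\ker K_2$. By the choice of $K_1$, we also have $\dim E\ge\dim\ker K_1$. It follows that $E=\ker K_1$, which contradicts $K_2x\ne0$. The claim is proved.

Therefore $M\in\Q$. By \eqref{eq:K}, we have $W(M)\subseteq L_{\C}\cap\Herm(n)=L$, contrary to the choice of $L$. Hence $\g(\Sc)=n$, and the proof of Theorem \ref{thm:main} is complete.
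\end{proof}

\section{An application and explicit examples}\label{sec:app}

\subsection{Quantum graphs of large minimum degree}
Define the minimum degree of a quantum graph by
\[
\delta(\Sc)=\min_{x\ne0}\dim(\Sc x)-1 .
\]
For the quantum graph $\Sc_G$ of Example \ref{ex:classical}, this is the minimum degree of $G$. The non-neighbours of $x$ are the non-zero vectors orthogonal to $\Sc x$, so an $(n-2)$-connected quantum graph has $\delta(\Sc)\ge n-2$. Theorem \ref{thm:main} thus gives quantum graphs with
\[
n-\delta(\Sc)\le2\qquad\text{and}\qquad\gw(\Sc)=n-1 .
\]
For $n\ge4$, Hall's theorem (R4) therefore does not extend to quantum graphs either, even if ``faithful'' is weakened to ``non-zero''.

\subsection{Extremal quantum graphs for even $n$}
The examples in Section \ref{sec:main} come from a general position argument. For even $n$ there is also an explicit one. Let
\[
J=\begin{pmatrix}0&I_{n/2}\\-I_{n/2}&0\end{pmatrix},\qquad
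\Sc_J=\{A\in M_n:\ JA\text{ is skew-symmetric}\}.
\]
This is the complex span of the quaternionic Hermitian matrices. The proof below combines their well-known Kramers degeneracy with Flanders' observation \cite{F62} on an element of maximal rank in a matrix space.

\begin{Proposition}
For even $n\ge4$, the space $\Sc_J$ is an $(n-2)$-connected quantum graph with $\g(\Sc_J)=n$.
\end{Proposition}

\begin{proof}
Put $\theta x=J\bar x$, so that $\theta^2=-1$. A matrix $A$ lies in $\Sc_J$ if and only if $A^*\theta=\theta A$. Hence $\Sc_J$ is self-adjoint and contains $I$.

We have $z^{\top}Bx=0$ for all skew-symmetric $B$ exactly when $z$ and $x$ are linearly dependent. So the non-neighbours of any $x\ne0$ are precisely the non-zero multiples of $\theta x$, and $\Sc_J$ is $(n-2)$-connected. Moreover, $A\in\Rf(\Sc_J)$ if and only if $x^{\top}JAx=0$ for all $x$. Thus $\Sc_J$ is reflexive.

Let $\K$ be the Kraus space of an orthogonal representation in dimension $d<n$. Choose $K\in\K$ of maximal rank, a non-zero $x\in\ker K$, and any $K'\in\K$. Then $K'x\in\ran K$, since otherwise $K+tK'$ would have larger rank than $K$ for small $t\ne0$.

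Applying $A^*\theta=\theta A$ to $A=K^*K$ gives $K\theta x=0$. Applying it to $A=K^*K'$ then gives
\[
\theta(K^*K'x)=(K')^*K\theta x=0 .
\]
So $K'x$ is also orthogonal to $\ran K$, and therefore $K'x=0$. Hence all of $\K$ annihilates $x$, although $x$ has a non-neighbour. By Proposition \ref{prop:kraus}(b), the representation is not in locally general position.
\end{proof}

\appendix
\section*{Appendix A}
\setcounter{section}{1}
\setcounter{Proposition}{0}
\setcounter{equation}{0}

\begin{Proposition}
For $n\ge3$, the set $\Q$ of Section \ref{sec:main} satisfies $\dim\Q\le N-1+(n-2)^2$.
\end{Proposition}

\begin{proof}
By \eqref{eq:Q}, we have $\re M_{11}=\re M_{22}=I$, and $M_{12}=M_{21}^*$ is skew-symmetric. Since $\rk M<n$, the block $M_{11}=I+iB$ is singular. This confines $B$ to a proper algebraic subset of $\Skew(n)$, which has dimension at most $N-1$. It is therefore enough to fix $M_{11}$ and prove that the possible pairs $(M_{12},M_{22})$ form a set of dimension at most $(n-2)^2$.

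Let $c\ge1$ be the nullity of $M_{11}$. From $M_{11}+\overline{M_{11}}=2I$ we get $c\le n/2$. As $M$ is positive semidefinite, the columns of $M_{12}$ lie in $\ran M_{11}$, and the Schur complement
\[
R=M_{22}-M_{12}^*M_{11}^{\dag}M_{12}
\]
is positive semidefinite. Its rank is $\rk M-\rk M_{11}\le c-1$.

\medskip
\noindent\emph{Case $c\ge2$.} A skew-symmetric matrix whose columns lie in a given complex subspace of dimension $n-c$ is an element of the exterior square of that subspace. So $M_{12}$ ranges over a set of real dimension at most $(n-c)(n-c-1)$.

Once $M_{12}$ is fixed, the condition $\re M_{22}=I$ determines $\re R$. Both $R$ and $\bar R$ are positive semidefinite, and $R+\bar R=2\re R$. Hence $\re R$ has rank at most $2c-2$, and its complex range contains the ranges of $R$ and $\bar R$. The real skew-symmetric matrix $\im R$ thus has its columns in $\ran(\re R)$, which leaves it at most $\binom{2c-2}{2}$ parameters. The pairs $(M_{12},M_{22})$ therefore form a set of dimension at most
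\[
f(c)=(n-c)(n-c-1)+(c-1)(2c-3).
\]
The function $f$ is convex on the interval $[2,n/2]$, and
\[
f(2)=(n-2)^2-(n-3),\qquad f(n/2)=\tfrac34(n-2)^2 .
\]
It follows that $f(c)\le(n-2)^2$.

\medskip
\noindent\emph{Case $c=1$.} Here $R=0$, so $M_{22}$ is determined by $M_{12}$. The diagonal entries of $M_{22}$ equal $1$. So the columns $m_1,\dots,m_n$ of $M_{12}$ satisfy
\begin{equation}\label{eq:col}
m_j^*M_{11}^{\dag}m_j=1 .
\end{equation}

Let $x$ span $\ker M_{11}$. Then $x^{\top}x=x^{\top}M_{11}x=0$, so $\re x$ and $\im x$ are orthogonal and have equal length. The definition of $\Q$ is invariant under a real orthogonal change of basis, and we may assume that $x=e_1+ie_2$. The condition $x^*M_{12}=0$ now says that the first row of $M_{12}$ is $i$ times the second. By skew-symmetry, $M_{12}$ is determined by its entries in the positions $(l,j)$ with $2\le j<l\le n$.

We choose these entries column by column, for $j=2,\dots,n-1$. Given the earlier choices, the first $j$ entries of $m_j$ are determined and the last $n-j$ are free. So $m_j$ ranges over an affine subspace of $\ran M_{11}$ of real dimension $2(n-j)>0$. Since $M_{11}^{\dag}$ is positive definite on $\ran M_{11}$, the left side of \eqref{eq:col} is a non-constant polynomial on this affine subspace. The solutions of \eqref{eq:col} in it thus form a set of dimension at most $2(n-j)-1$. Altogether, the possible matrices $M_{12}$ form a set of dimension at most
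\[
\sum_{j=2}^{n-1}\bigl(2(n-j)-1\bigr)=(n-2)^2 . \qedhere
\]
\end{proof}

\end{document}
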